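# The exact resolvent norm for a complex step potential, and an extremal property of the step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry and Krejčiřík bounded the resolvent norm of $-d^2/dx^2+i\operatorname{sgn}x$ at high energy, and Nguyen Duc found its leading asymptotics. We compute this norm in closed form at every point of the complex plane, and we determine the pseudospectra of every complex step potential exactly. We then prove that the step has the smallest pseudospectra among all monotone profiles with the same limits, and that up to translation it is the only minimiser. Finally, we find the high-energy behaviour of the resolvent norm for general step-like potentials of bounded variation.

## 1. Introduction

For $V\in L^\infty(\mathbb R;\mathbb C)$ let $H_V=-d^2/dx^2+V$ in $L^2(\mathbb R)$, with domain $W^{2,2}(\mathbb R)$. Put
$$s_V(z)=\inf\{\|(H_V-z)u\| : u\in W^{2,2}(\mathbb R),\ \|u\|=1\}.$$
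The operator $T=H_V-z$ satisfies $T^*u=\overline{T\bar u}$. Hence $\|(H_V-z)^{-1}\|=1/s_V(z)$, with the value $+\infty$ on the spectrum. The $\varepsilon$-pseudospectrum is $\sigma_\varepsilon(H_V)=\{s_V<\varepsilon\}$. Throughout, $z=\tau+i\delta$ with $\tau,\delta\in\mathbb R$.

We consider potentials with limits $V_\pm$ at $\pm\infty$, where $\operatorname{Im}V_+>\operatorname{Im}V_-$. The opposite inequality reduces to this one by reflection. Write
$$V_\pm=V_0\pm ih\omega,\qquad h>0,\quad |\omega|=1,\quad c:=\operatorname{Re}\omega>0 .$$
The *step* is $S=V_0+ih\omega\operatorname{sgn}x$. We also set
$$\Sigma=\{V_+,V_-\}+[0,\infty),\qquad d(z)=\operatorname{dist}(z,\Sigma),\qquad b_\pm=\pm(\operatorname{Im}V_\pm-\delta).$$
The model case is $H=-d^2/dx^2+i\operatorname{sgn}x$.

### 1.1 Previous results

Henry and Krejčiřík [HK] showed that $\sigma(H)=\pm i+[0,\infty)$. Their main theorem states that, for each $\epsilon>0$, all $|\delta|<1$ and all sufficiently large $\tau$,
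$$(1-\epsilon)\frac{\tau}{\sqrt{1-\delta^2}}\le\|(H-z)^{-1}\|\le4(1+\epsilon)\frac{\tau}{1-|\delta|}.$$

The best result known to me is due to Nguyen Duc [N]. For every step he proved that $\sigma(H_S)=\Sigma$ and
$$\|(H_S-z)^{-1}\|=\frac{2c\,\tau}{b_+b_-}\bigl(1+O(\tau^{-1})\bigr),\qquad\tau\to+\infty,\tag{1.1}$$
uniformly for $\operatorname{Im}V_-<\delta<\operatorname{Im}V_+$. He also showed that $\|(H-z)^{-1}\|=1/d(z)$ if $|\delta|>1$, or if $\tau<0$ and $|\delta|\ge\tau^{-2}$.

For bounded step-like potentials other than steps, the results I know of are lower bounds. A bound of order $\tau^{1/4}$ for smoothed steps is given in [HK, Remark 4.1]. Krejčiřík and Siegl [KS] construct pseudomodes for wide classes of potentials, with rates depending on regularity. They obtain $\tau^{1/2}$ for $i\operatorname{sgn}x$ and every power of $\tau$ for $i\arctan x$, and they note that optimal upper bounds are usually unavailable. The sharp asymptotics of Arnal and Siegl [AS] concern unbounded potentials.

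### 1.2 New results

The first theorem replaces the estimates for $H$ by an identity.

**Theorem 1.** *Let $\Omega=\{\tau+i\delta:\ |\delta|<1,\ 2\tau\sqrt{|\delta|}>-(1-|\delta|)^2\}$. For every $z\in\mathbb C$,*
$$\boxed{\ \|(H-z)^{-1}\|=\begin{cases}\dfrac{\tau+\sqrt{\tau^2+2(1+\delta^2)}}{1-\delta^2},& z\in\Omega,\\[2mm] 1/d(z),& z\notin\Omega.\end{cases}\ }$$
*On $\Omega$ the norm is strictly larger than $1/d(z)$. For every $\varepsilon>0$,*
$$\sigma_\varepsilon(H)=\{d<\varepsilon\}\cup\Bigl\{z\in\Omega:\ \tau>\frac{1-\delta^2}{2\varepsilon}-\varepsilon\,\frac{1+\delta^2}{1-\delta^2}\Bigr\}.$$

The set $\Omega$ contains the whole half-strip $\{\tau\ge0,\ |\delta|<1\}$. For example, $\|H^{-1}\|=\sqrt2$.

For a general step the level curves are still explicit. Given $s>0$ and $-1<t<1$, define
$$g=\sqrt{\frac{s}{2c(1-t^2)}},\qquad p=-2cgt+\frac{ih}{2g},\qquad\gamma_\pm=g(t\pm1),\tag{1.2}$$
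$$Z(s,t)=V_0-p^2-\omega(s+iht).$$
Call $(s,t)$ *admissible* if $|p+\gamma_\pm\omega|>|\gamma_\pm|$ for both signs.

**Theorem 2.** *For every step $S$ and every $s>0$,*
$$\{z:\ s_S(z)=s<d(z)\}=\{Z(s,t):\ (s,t)\text{ admissible}\}.$$
*At every point that lies on none of these curves, $s_S(z)=d(z)$.*

The next theorem turns these formulas into sharp lower bounds for all monotone profiles. It holds at every energy, and it requires no smoothness and no rate of convergence at infinity.

**Theorem 3.** *Let $f:\mathbb R\to[-1,1]$ be nondecreasing with $f(\pm\infty)=\pm1$, and let $V=V_0+ih\omega f$. Then*
$$\|(H_V-z)^{-1}\|\ge\|(H_S-z)^{-1}\|\qquad\text{for all }z\in\mathbb C .$$
*Equivalently, $\sigma_\varepsilon(H_S)\subset\sigma_\varepsilon(H_V)$ for all $\varepsilon>0$. If equality holds at a single point $z$ with $s_S(z)<d(z)$, then $V$ is almost everywhere equal to a translate of $S$.*

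The last theorem gives matching upper and lower bounds at high energy, without monotonicity. For an integer $\ell\ge0$, let $X_\ell$ be the space of bounded functions whose distributional derivatives of orders $1,\dots,\ell+1$ are finite measures. Thus $X_0$ is the space of functions of bounded variation. Write $\widehat{V'}(\xi)=\int e^{-i\xi x}\,dV(x)$.

**Theorem 4.** *Let $V\in X_\ell$ with $\operatorname{Im}V_+>\operatorname{Im}V_-$. As $\tau\to+\infty$, uniformly for $\delta$ in compact subsets of $(\operatorname{Im}V_-,\operatorname{Im}V_+)$,*
$$s_V(z)=\frac{b_+b_-}{2(b_++b_-)}\,\frac{|\widehat{V'}(2\sqrt\tau)|}{\tau}+o\bigl(\tau^{-1-\ell/2}\bigr).$$
*In particular, if $V^{(\ell)}$ is absolutely continuous apart from one jump $J\ne0$, then*
$$\|(H_V-z)^{-1}\|\sim\frac{2^{\ell+1}}{|J|}\Bigl(\frac1{b_+}+\frac1{b_-}\Bigr)\tau^{1+\ell/2}.\tag{1.3}$$

For $V=S$ and $\ell=0$, (1.3) is the leading term of (1.1).

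Theorem 4 also shows that monotonicity cannot be dropped from Theorem 3. For $V=i\operatorname{sgn}(x^3-x)$ we have $|\widehat{V'}(\xi)|=2|2\cos\xi-1|$. Hence $s_V(\tau)/s_S(\tau)\to3$ along the sequence where $\cos(2\sqrt\tau)=-1$.

**Methods and credit.** The idea of computing a resolvent norm from an antilinear eigenvalue problem is due to Prodan, Garcia and Putinar [PGP]. We show that for a step this problem can be solved in closed form. Its solution then suggests the trial functions used for Theorem 3. Theorem 4 uses the classical Liouville–Green iteration and, as in [N], a splitting of the resolvent into a large separable part and a smaller remainder.

## 2. Proof of Theorem 2

Let $V$ be any bounded potential with limits $V_\pm$. Test $H_V-z$ on $e^{i\xi x}\chi(\pm x/L)$, where $\xi\in\mathbb R$ and $0\ne\chi\in C_c^\infty(1,2)$. Letting $L\to\infty$ gives $s_V(z)\le|\xi^2+V_\pm-z|$. Therefore
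$$s_V(z)\le d(z).\tag{2.1}$$

**Lemma 5.** *Let $z\notin\Sigma$, $T=H_S-z$ and $d=d(z)$.*

(a) *If $\phi\in W^{2,2}(\mathbb R)$ and $\phi(0)=0$, then $\|T\phi\|\ge d\|\phi\|$.*

(b) *We have $s_S(z)>0$.*

(c) *Let $0<s<d$. Then $s_S(z)=s$ if and only if $Tu=s\bar u$ has a nonzero solution $u\in W^{2,2}(\mathbb R)$.*

*Proof.* Part (a) holds because the Dirichlet Laplacian on each half-line is self-adjoint with spectrum $[0,\infty)$.

A nonzero $\phi$ in the spectral subspace of $T^*T$ for $[0,d^2)$ satisfies $\|T\phi\|<d\|\phi\|$. By (a), $\phi(0)\neq0$. So this subspace has dimension at most one. The spectrum of $T^*T$ below $d^2$ is therefore either empty or a single eigenvalue, which must be $s_S(z)^2$.

This eigenvalue is not $0$. Indeed, a nonzero solution of $Tu=0$ in $W^{2,2}$ would force $\sqrt{V_+-z}+\sqrt{V_--z}=0$, where both roots have positive real part. This proves (b).

If $Tu=s\bar u$, then $T^*Tu=s\overline{Tu}=s^2u$, so $s=s_S(z)$. Conversely, suppose $s=s_S(z)$, and take $v\neq0$ with $T^*Tv=s^2v$. The antilinear map $K\phi=s^{-1}\overline{T\phi}$ satisfies $K^2v=v$. So $K$ fixes both $v+Kv$ and $i(v-Kv)$, and at least one of them is nonzero. ∎

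**Lemma 6.** *Let $w\in\mathbb C$ and $s>0$. Then $s<\min_{\lambda\ge0}|w+\lambda|$ if and only if there are $n\in\mathbb C$ and $\gamma\in\mathbb R$ with*
$$n^2+\gamma^2=w,\qquad2\gamma\operatorname{Re}n=s,\qquad|n|>|\gamma|.\tag{2.2}$$
*The sign of $\gamma$ can be prescribed.*

*Proof.* Assume (2.2), and put $\rho=|n|^2-\gamma^2>0$ and $\alpha=\operatorname{Re}n\ne0$. Then $|w|^2=\rho^2+s^2$ and $\operatorname{Re}w=2\alpha^2-\rho$. Hence
$$|w+\lambda|^2-s^2=(\lambda-\rho)^2+4\alpha^2\lambda>0\qquad(\lambda\ge0).$$

Conversely, assume the inequality and put $\rho=\sqrt{|w|^2-s^2}>0$. If $\operatorname{Re}w\le0$, then $|\operatorname{Im}w|>s$. So in all cases $\rho+\operatorname{Re}w>0$. Set
$$\alpha=\sqrt{(\rho+\operatorname{Re}w)/2},\qquad n=\frac{w+\rho}{2\alpha},\qquad\gamma=\frac s{2\alpha}.$$
Then $\operatorname{Re}n=\alpha$, $\ n^2+\gamma^2=w(w+2\rho+\bar w)/(4\alpha^2)=w$, and $|n|^2-\gamma^2=\rho$. Finally, (2.2) is invariant under $(n,\gamma)\mapsto(-n,-\gamma)$. ∎

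Fix $z\in\mathbb C$ and $s>0$, and put $w_\pm=V_\pm-z$.

**Step 1: reduction to algebra.** We claim that $s_S(z)=s<d(z)$ is equivalent to the following statement.

> $(*)$ There are solutions $(n_\pm,\gamma_\pm)$ of (2.2) for $w=w_\pm$, with $\gamma_-<0<\gamma_+$, and there are $p,\zeta\in\mathbb C$ with $|\zeta|=1$, such that $n_\pm=p+\gamma_\pm\zeta$.

Here $p$ and $\gamma_\pm$ are unknowns. Step 2 will identify them with (1.2).

By Lemma 6, pairs $(n_\pm,\gamma_\pm)$ solving (2.2) with these signs exist exactly when $s<d(z)$. Given any such pairs, define real-linear maps of $\mathbb C\cong\mathbb R^2$ by
$$N_\pm a=n_\pm a-\gamma_\pm\bar a .$$
By (2.2),
$$N_\pm^2a=w_\pm a-s\bar a,\qquad\operatorname{tr}N_\pm=s/\gamma_\pm,\qquad\det N_\pm=|n_\pm|^2-\gamma_\pm^2>0 .$$
So the eigenvalues of $N_+$ and of $-N_-$ have positive real parts.

On $\mathbb R_\pm$ the equation $(H_S-z)u=s\bar u$ reads $u''=N_\pm^2u$. The function $v=u'+N_\pm u$ then solves $v'=N_\pm v$, so it is square integrable on $\mathbb R_\pm$ only if it vanishes. The solutions in $W^{2,2}(\mathbb R_\pm)$ are therefore exactly $e^{-xN_\pm}a$ with $a\in\mathbb C$.

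It follows that a nonzero solution in $W^{2,2}(\mathbb R)$ exists if and only if $N_+a=N_-a$ for some $a\ne0$. With $\zeta=\bar a/a$, this says $n_+-\gamma_+\zeta=n_--\gamma_-\zeta$. Lemma 5(c) now proves the claim.

**Step 2: solving $(*)$.** Insert $n_\pm=p+\gamma_\pm\zeta$ and use $1+\zeta^2=2\zeta\operatorname{Re}\zeta$. The equalities in (2.2) become
$$2\gamma_\pm^2\operatorname{Re}\zeta+2\gamma_\pm\operatorname{Re}p=s,\qquad w_\pm=p^2+\zeta(s+2i\gamma_\pm\operatorname{Im}p).\tag{2.3}$$
Since $\gamma_-<0<\gamma_+$, we can write $\gamma_\pm=g(t\pm1)$ with $g>0$ and $|t|<1$. The first pair of equations in (2.3) is equivalent to
$$s=2g^2(1-t^2)\operatorname{Re}\zeta,\qquad\operatorname{Re}p=-2gt\operatorname{Re}\zeta .$$
In particular $\operatorname{Re}\zeta>0$. Taking the difference and the mean, the second pair is equivalent to
$$h\omega=2g\zeta\operatorname{Im}p,\qquad V_0-z=p^2+\zeta(s+2igt\operatorname{Im}p).$$
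Both $\omega$ and $\zeta$ are unimodular with positive real part. So the first of these equations means that $\zeta=\omega$ and $\operatorname{Im}p=h/(2g)$.

Thus (2.3) holds exactly when $\zeta=\omega$, the relations (1.2) hold, and $z=Z(s,t)$. The inequalities in (2.2) are the admissibility conditions. This proves the first assertion of Theorem 2. The second follows from (2.1) and Lemma 5(b). ∎

## 3. Proof of Theorem 1

Here $V_0=0$ and $h=\omega=c=1$. Put $r=1/(2g^2)=(1-t^2)/s$. Then
$$p^2=\frac{2t^2}r-\frac r2-2it,\qquad Z(s,t)=\frac r2-\frac{1+t^2}{r}+it,\qquad|p+\gamma_\pm|^2-\gamma_\pm^2=\frac r2\mp\frac{2t}r .$$
So $(s,t)$ is admissible exactly when $r>2\sqrt{|t|}$.

The map $r\mapsto r/2-(1+t^2)/r$ is an increasing bijection from $(0,\infty)$ onto $\mathbb R$. Therefore $Z(s,t)=\tau+i\delta$ is equivalent to
$$t=\delta,\qquad r=\tau+\sqrt{\tau^2+2(1+\delta^2)}.$$
For $t\ne0$ the same map sends $2\sqrt{|t|}$ to $-(1-|t|)^2/(2\sqrt{|t|})$. For $t=0$ every $r>0$ is admissible.

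Hence the curves of Theorem 2 fill exactly $\Omega$, and there $1/s_S(z)=r/(1-\delta^2)>1/d(z)$. Outside $\Omega$ we have $s_S=d$.

On $\Omega$, the inequality $s_S(z)<\varepsilon$ means $r>(1-\delta^2)/\varepsilon$. Applying the same increasing map gives the formula for $\sigma_\varepsilon(H)$. ∎

## 4. Proof of Theorem 3

By (2.1) and Theorem 2, it suffices to treat $z=Z(s,t)$ with $(s,t)$ admissible. We must show that $s_V(z)\le s$, with equality only for translates of the step.

Keep the notation (1.2), and put
$$T=H_V-z,\qquad\beta=\operatorname{Im}p=\frac h{2g},\qquad\gamma(x)=g\,(t+f(x)).$$
Direct substitution gives
$$V-z=p^2+\omega(s+2i\beta\gamma),\qquad2c\gamma^2+2\gamma\operatorname{Re}p-s=-2cg^2(1-f^2).\tag{4.1}$$

**Step 1: a trial function for staircases.** Suppose that $f$ takes finitely many values, none equal to $-t$. Then $1/\gamma$ is bounded, $\gamma$ changes sign at a single point $x_0$, and $\gamma=\gamma_\pm$ near $\pm\infty$. Let $(u,y)$ be the locally Lipschitz solution of
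$$u'=-pu+\omega y,\qquad y'=\Bigl(p-\frac s\gamma\Bigr)y+2i\beta\gamma u,\tag{4.2}$$
with $u(x_0)=1$ and $y(x_0)=0$. Differentiating the first equation gives $u''=(p^2+2i\beta\gamma\omega)u-s\omega y/\gamma$. By (4.1),
$$Tu=s\omega\,(u+y/\gamma).\tag{4.3}$$

Near $\pm\infty$ the matrix of the system (4.2) is constant, with trace $-s/\gamma_\pm$. Since $s/\gamma_\pm=2\operatorname{Re}p+2c\gamma_\pm$, its determinant is
$$-p^2+\frac{ps}{\gamma_\pm}-2i\beta\gamma_\pm\omega=|p+\gamma_\pm\omega|^2-\gamma_\pm^2>0 .$$
The eigenvalues therefore have negative real parts near $+\infty$ and positive real parts near $-\infty$. Hence $u$ and $y$ decay exponentially at both ends, and $u\in W^{2,2}(\mathbb R)$.

**Step 2: the key inequality.** Define
$$\Theta=\frac{|y|^2}\gamma+2\operatorname{Re}(y\bar u).$$
By (4.3), $|Tu|^2-s^2|u|^2=s^2\Theta/\gamma$. By (4.2),
$$(|y|^2)'=2\Bigl(\operatorname{Re}p-\frac s\gamma\Bigr)|y|^2+4\beta\gamma\operatorname{Im}(y\bar u),$$
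$$(\operatorname{Re}(y\bar u))'=-\frac s\gamma\operatorname{Re}(y\bar u)-2\beta\operatorname{Im}(y\bar u)+c|y|^2 .$$
Using (4.1), we find that between the jumps of $f$,
$$\Theta'=-\frac s\gamma\,\Theta-2cg^2(1-f^2)\,|y/\gamma|^2 .$$

At $x_0$ the function $\Theta$ is continuous, because $y(x_0)=0$. At every other jump, $\gamma$ increases without changing sign. There $1/\gamma$ decreases, so the jump of $\Theta$ is nonpositive. Since $\Theta(\pm\infty)=0$, the integral of the pointwise derivative $\Theta'$ is nonnegative. Multiplying by $s$, we obtain
$$\|Tu\|^2+2cg^2s\int_{\mathbb R}(1-f^2)\,|y/\gamma|^2\,dx\le s^2\|u\|^2 .\tag{4.4}$$
In particular $s_V(z)\le s$.

**Step 3: general profiles.** Choose nondecreasing maps $\phi_j:[-1,1]\to[-1,1]\setminus\{-t\}$ with finite range, equal to $\pm1$ near $\pm1$, and with $|\phi_j(r)-r|\le1/j$. Steps 1 and 2 apply to $f_j=\phi_j\circ f$. The corresponding operators $T_j$ satisfy $\|T_j-T\|\le h/j$. Hence $s_V(z)\le s+h/j$ for all $j$, which proves the inequality.

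**Step 4: the case of equality.** Suppose $s_V(z)=s$. Let $u_j,y_j,\gamma_j$ be the functions of Step 1 for $f_j$, with $(u_j,y_j)$ rescaled so that $\|u_j\|=1$. Since $\|Tu_j\|\ge s$, inequality (4.4) gives
$$\|Tu_j\|\to s,\qquad\int(1-f_j^2)\,|y_j/\gamma_j|^2\,dx\to0 .\tag{4.5}$$
Along a subsequence, $u_j$ converges to some $u$, weakly in $W^{2,2}$ and strongly in $C^1_{\rm loc}$. Then $y_j\to y:=\bar\omega(u'+pu)$ locally uniformly.

We have $u\neq0$. Otherwise $u_j(0)\to0$, and also $\|(V-S)u_j\|\to0$ because $V-S$ vanishes at infinity. Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. Lemma 5(a), applied to $u_j-u_j(0)\chi$, would give $s\ge d(z)$, which is false.

The form $Q[\phi]=\|T\phi\|^2-s^2\|\phi\|^2$ is nonnegative, and $Q[u_j]\to0$. By Cauchy–Schwarz, $Q(u,\phi)=0$ for all $\phi\in W^{2,2}$. Thus $v:=Tu$ belongs to $W^{2,2}$, and $T^*v=s^2u$.

Suppose that $f$ is not almost everywhere a translate of $\operatorname{sgn}$. Then the interior $I$ of $\{|f|<1\}$ is a nonempty interval. By (4.5), $y_j/\gamma_j\to0$ in $L^2_{\rm loc}(I)$. Hence $y=0$ on $I$ and, by (4.3), $v=s\omega u$ on $I$.

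So $u=Ae^{-px}$ on $I$. Here $A\ne0$, since otherwise uniqueness for the ODE system $Tu=v$, $T^*v=s^2u$ would give $u\equiv0$. By (4.1), $v=\omega(s+2i\beta\gamma)u$ on $I$. Therefore $\gamma=0$ on $I$, that is, $f=-t$ there.

It follows that $I$ has a finite right endpoint $x_1$, and that $f=f_j=1$ on $(x_1,\infty)$. On this half-line, (4.2) and (4.3) pass to the limit with $\gamma=\gamma_+$. The $C^1$ function $v-s\omega u$ vanishes on $I$, but its right derivative at $x_1$ is
$$s\omega\,y'(x_1+)/\gamma_+=2i\beta s\omega\,u(x_1)\ne0 .$$
This is a contradiction. ∎

## 5. Proof of Theorem 4

Put $k=\sqrt\tau$, $q=V-i\delta$ and $T=H_V-z$. All estimates are uniform for $\delta$ in the given compact set. Functions of bounded variation are taken right-continuous.

**Step 1: an approximate solution of the Riccati equation.** Give $X_j$ the norm
$$\|\phi\|_\infty+\sum_{r=1}^{j+1}|\phi^{(r)}|(\mathbb R),$$
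where $|\cdot|(\mathbb R)$ is the total variation of a measure. This is a Banach space in which multiplication is continuous. For $j\ge1$, differentiation is bounded from $X_j$ to $X_{j-1}$.

For large $k$ define
$$m_{-1}=ik,\qquad m_j=ik\sqrt{1-k^{-2}(q+m_{j-1}')}\quad(0\le j\le\ell),$$
using the binomial series in $X_{\ell-j}$. By induction, $m_j=ik+O(k^{-1})$ in $X_{\ell-j}$. Also $m_j^2=V-z+m_{j-1}'$.

The differences $e_j=m_j-m_{j-1}$ satisfy
$$e_0=\frac q{m_0+m_{-1}},\qquad e_j=\frac{e_{j-1}'}{m_j+m_{j-1}}\quad(j\ge1).$$
Hence $e_j=(2ik)^{-j-1}\bigl(q^{(j)}+O(k^{-2})\bigr)$ in $X_{\ell-j}$.

Put $M=m_\ell$, and introduce the finite measures $\nu=e_\ell'$ and $\mu=V^{(\ell+1)}$. Then
$$M'-M^2+V-z=\nu,\qquad\nu=(2ik)^{-\ell-1}\bigl(\mu+O(k^{-2})\bigr),\qquad M=ik+\frac q{2ik}+O(k^{-2}).\tag{5.1}$$
The first error is in total variation and the second is in the supremum norm.

**Step 2: exact solutions on the half-lines.** Fix $a>0$ with $b_\pm\ge4a$ on the compact set. Let $0<\epsilon\le\min(1,a/12)$. Choose $R$ so that $|\mu|(\{|x|\ge R\})\le\epsilon/2$ and $|V(x)-V_\pm|\le\epsilon$ for $\pm x\ge R$. From now on $k\ge k_0(\epsilon)$, and constants, including those in $O(\cdot)$, do not depend on $\epsilon$.

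Let $E(x,y)=\exp\bigl(-2\int_x^yM\bigr)$. By (5.1), $2k\operatorname{Re}M=\operatorname{Im}q+O(k^{-1})$. Therefore
$$|E(x,y)|\le2e^{-a|x-y|/k}\qquad\text{if }0\le x\le y\ \text{ or }\ y\le x\le0 .$$

Put $\kappa=(2k)^{-\ell-1}$ and $B=|\mu|(\mathbb R)+1$. Let $\theta(x)=B$ for $|x|<R$ and $\theta(x)=\epsilon$ otherwise. On $[0,\infty)$ consider the equation
$$\eta_+(x)=\int_{(x,\infty)}E(x,y)\,d\nu(y)-\int_x^\infty E(x,y)\,\eta_+(y)^2\,dy\tag{5.2}$$
for Borel functions with $|\eta_+|\le3\kappa\theta$.

The first term is at most $2\kappa\theta(x)$ in modulus. Since $\kappa\le1/(2k)$,
$$\int_x^\infty|E(x,y)|\,3\kappa\theta(y)\,dy\le6\kappa\Bigl(BR+\frac{\epsilon k}a\Bigr)\le\frac{4\epsilon}a\le\frac13 .$$
As $\theta$ is nonincreasing on $[0,\infty)$, the second term of (5.2) is at most $(12\epsilon/a)\kappa\theta(x)\le\kappa\theta(x)$. So the right-hand side of (5.2) preserves our set of functions. It has Lipschitz constant at most $2/3$ in the supremum norm, and hence a fixed point $\eta_+$.

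In the same way we solve, on $(-\infty,0]$ and with $|\eta_-|\le3\kappa\theta$,
$$\eta_-(x)=-\int_{(-\infty,x]}E(x,y)\,d\nu(y)+\int_{-\infty}^xE(x,y)\,\eta_-(y)^2\,dy .$$

In both cases $\eta_\pm'=2M\eta_\pm+\eta_\pm^2-\nu$. Define $m=M+\eta_\pm$ on $\mathbb R_\pm$. The jumps of $M$ and $\eta_\pm$ cancel, and by (5.1) we have $m'=m^2-(V-z)$ on each half-line. Moreover,
$$|m-ik|\le C/k,\qquad|2k\operatorname{Re}m\mp b_\pm|\le5\epsilon\quad\text{for }\pm x\ge R .\tag{5.3}$$

Let $D=m(0+)-m(0-)=\eta_+(0)-\eta_-(0)$. The quadratic terms and the integrals against $\nu$ over $\{|y|\ge R\}$ contribute $O(\epsilon\kappa)$ to $D$. For $|y|<R$ we have $E(0,y)=e^{-2iky}(1+O(R/k))$. Since $\int e^{-2iky}\,d\mu(y)=(2ik)^\ell\,\widehat{V'}(2k)$, it follows that
$$D=\frac{\widehat{V'}(2k)}{2ik}+O(\epsilon k^{-\ell-1}),\qquad\widehat{V'}(2k)=O(k^{-\ell}).\tag{5.4}$$

**Step 3: the resolvent.** The function $\psi(x)=\exp\bigl(-\int_0^xm\bigr)$ solves $-\psi''+(V-z)\psi=0$ on each half-line. It is continuous, and its derivative jumps by $-D$ at $0$. By (5.3),
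$$\|\psi\|^2=k\Bigl(\frac1{b_+}+\frac1{b_-}+O(\epsilon)\Bigr),\tag{5.5}$$
$$|\psi(x)/\psi(y)|\le2e^{-a|x-y|/k}\qquad\text{for }y\text{ between }0\text{ and }x.\tag{5.6}$$

A second solution is $\phi(x)=\psi(x)\int_0^x\psi^{-2}$, with $\phi(0)=0$ and $\phi'(0)=1$. Since $(\psi^{-2})'=2m\psi^{-2}$,
$$2ik\int_0^x\psi^{-2}=\psi(x)^{-2}-1-2\int_0^x(m-ik)\,\psi^{-2}.$$
By (5.3) and (5.6), the right-hand side is $O(|\psi(x)|^{-2})$. Hence $|\phi\psi|\le C/k$.

Let $G$ be the direct sum of the Dirichlet Green operators of the two half-lines. Its kernel is symmetric, vanishes for $xy<0$, and equals $\operatorname{sgn}(x)\,\psi(x)\phi(y)$ for $y$ between $0$ and $x$. Thus
$$|G(x,y)|\le Ck^{-1}e^{-a|x-y|/k},$$
and Schur's test gives $\|G\|=O(1)$.

For $F\in L^2(\mathbb R)$, the function $GF$ solves $-u''+(V-z)u=F$ on each half-line and vanishes at $0$. Its derivative jumps there by $\int\psi F$. If $D\neq0$, then
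$$u=GF+\frac1D\Bigl(\int\psi F\Bigr)\psi$$
lies in $W^{2,2}(\mathbb R)$ and solves $Tu=F$. So $T$ is onto. Its complex conjugate $T^*$ is then onto as well, and $T$ is invertible with
$$\|T^{-1}\|=\|\psi\|^2/|D|+O(1).$$
By (5.4) and (5.5), $|D|/\|\psi\|^2=O(k^{-2})$. Consequently
$$s_V(z)=\frac{|D|}{\|\psi\|^2}\bigl(1+O(k^{-2})\bigr).$$
This also holds if $D=0$, because $\psi$ is then an eigenfunction.

Inserting (5.4) and (5.5), we obtain for $k\ge k_0(\epsilon)$
$$s_V(z)=\frac{b_+b_-}{b_++b_-}\,\frac{|\widehat{V'}(2k)|}{2k^2}+O(\epsilon k^{-\ell-2}).$$
Since $\epsilon$ is arbitrarily small, the first assertion follows.

Under the hypothesis of (1.3), $\mu$ is a point mass $J$ plus an integrable function. The Riemann–Lebesgue lemma gives $|\widehat{V'}(2k)|=(2k)^{-\ell}(|J|+o(1))$, which proves (1.3). ∎
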